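# Sasakian reduction from the Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Grantcharov and Ornea that the contact reduction of a Sasakian manifold is Sasakian. On the zero level of the moment map, the generators of the action satisfy $A''=-A$ along the Reeb orbits. Differentiation along the Reeb field therefore commutes with the horizontal projection, and the curvature identity of the quotient follows from the definition of curvature.

## 1. The theorem

Write $g=\langle\cdot,\cdot\rangle$ for a Riemannian metric, $\nabla$ for its Levi-Civita connection, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for its curvature. As in [GO], a *Sasakian manifold* $(N,g,\xi)$ is an odd-dimensional Riemannian manifold with a unit Killing field $\xi$ such that

$$R(X,\xi)Y=\langle \xi,Y\rangle X-\langle X,Y\rangle\xi .\tag{1}$$

Put $\eta=\langle\xi,\cdot\rangle$. Let a Lie group $G$ act by contact isometries, that is, preserving $g$ and $\eta$, and hence $\xi$. Each $a\in\mathfrak g$ defines a vector field $A$ on $N$, which we call a *generator*. The moment map $\mu:N\to\mathfrak g^*$ has components $\mu^a=\langle A,\xi\rangle$.

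**Theorem** (Grantcharov–Ornea [GO, Theorem 3.1]). *Let a compact Lie group $G$ of dimension $d$ act by contact isometries on a Sasakian manifold $(N,g,\xi)$ of dimension $2n+1$. Suppose that $0$ is a regular value of $\mu$, and put $Z=\mu^{-1}(0)$. Then $g$ and $\xi$ descend to a Sasakian structure on $M=Z/G$, and $\dim M=2(n-d)+1$. The quotient is a manifold if $G$ acts freely on $Z$, and an orbifold in general.*

The statement in [GO] assumes that $N$ is compact, which we do not need. It also says "manifold", leaving the smoothness of the quotient implicit. Regularity of $0$ does not guarantee smoothness (Remark 1), so we prove the orbifold case too.

## 2. Earlier proofs, and what is new

Contact reduction is due to Albert [A] and Geiges [Ge]. I know of four routes to its Sasakian refinement.

1. **Gauss and O'Neill.** The proof in [GO] computes the shape operators of $Z\subset N$ from the formula for $\nabla\varphi$, where $\varphi=\nabla\xi$. It then applies the Gauss equation to $Z\subset N$ and O'Neill's curvature formula to $Z\to M$. The same method is used in [DO].

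2. **The cone.** A manifold is Sasakian exactly when its metric cone is Kähler, so one can apply the Kähler reduction theorem to the cone [GO, §3]. See also [BG].

3. **CR reduction.** One describes Sasakian manifolds as strictly pseudoconvex CR manifolds whose Reeb flow is CR, and reduces the CR structure. See [HMM].

4. **Projecting $\nabla\varphi$.** Biswas and Schumacher [BS, Lemma 10 and Proposition 11] replace (1) by the equivalent equation for $\nabla\varphi$ and check it on the quotient with the projected connection. This parallels the Kähler argument of [HKLR]. They assume that $\xi$ is orthogonal to the orbits and compute modulo vertical vectors. To handle the components normal to $Z$ as well, one uses $\varphi^2=-\mathrm{id}+\eta\otimes\xi$ to show that the horizontal bundle is $\varphi$-invariant.

Routes 2 and 3 each rest on another reduction theorem and on a theorem recharacterizing Sasakian manifolds. Route 4, completed as indicated, is the simplest self-contained proof I know of.

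**What is new** is a proof that stays with definition (1) throughout. Let $P$ be the orthogonal projection of $TN|_Z$ onto the horizontal bundle. The Jacobi equation gives

$$P\nabla_\xi=\nabla_\xi P,$$

and inserting this in the definition of curvature proves the theorem.

Compared with route 1, this removes the shape operators, the curvature of $Z$, the O'Neill tensor and both curvature formulas. Compared with routes 2 and 3, it uses no other reduction theorem, not even contact reduction.

With route 4 it shares the gradient of the moment map and the classical formula $P\nabla$ for the quotient connection [ON, HKLR], both proved below. It removes the passage through the tensor $\varphi$. We do not need the equivalence of (1) with the equation for $\nabla\varphi$, which route 4 uses on both $N$ and $M$ and which rests on Kostant's formula for the second derivative of a Killing field. Nor do we need to introduce a reduced tensor $\varphi^M$ and compare it with $\varphi$.

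The commutation relation is equivalent to the $\varphi$-invariance of the horizontal bundle, and it contains the two vanishing statements computed in [GO]. The simplification lies in deriving it and using it directly. For a smooth quotient, the only Riemannian facts we use are the uniqueness of the Levi-Civita connection and the skew-symmetry of $\nabla A$ for a Killing field $A$.

## 3. Proof

Write $Y'=\nabla_\xi Y$.

### Step 1. The Jacobi equation

Let $A$ be a Killing field commuting with $\xi$, such as a generator or $\xi$ itself. Then $\nabla_A\xi=A'$. Since $\nabla A$ and $\nabla\xi$ are skew-symmetric, every vector $X$ satisfies

$$X\langle A,\xi\rangle=\langle\nabla_XA,\xi\rangle+\langle A,\nabla_X\xi\rangle=-2\langle A',X\rangle. \tag{2}$$

Taking $A=\xi$ gives $\xi'=0$. Hence $R(A,\xi)\xi=\nabla_A\xi'-\nabla_\xi\nabla_A\xi=-A''$. By (1), the left side is $A-\langle A,\xi\rangle\xi$. So for every generator $A$,

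$$A''=-A\quad\text{on } Z. \tag{3}$$

### Step 2. The quotient

The set $Z$ is a submanifold of codimension $d$. It is $G$-invariant, because it consists of the points where $\xi$ is orthogonal to the orbit. By (2), $\operatorname{grad}\mu^a=-2A'$. Since $0$ is a regular value, $a\mapsto A'_p$ is an isomorphism from $\mathfrak g$ onto the normal space of $Z$ at each $p\in Z$. As $A'_p=\nabla_{A_p}\xi$, the map $a\mapsto A_p$ is injective too. So the orbits in $Z$ have dimension $d$ and the stabilizers are finite.

For the rest of this section, assume that $M$ is a manifold and $\pi:Z\to M$ is a submersion, as happens when the action on $Z$ is free. Section 4 removes this assumption. We have $\dim M=2n+1-2d$.

Let $H\subset TZ$ be the orthogonal complement of the orbits, and let $P:TN|_Z\to H$ be the orthogonal projection. Identify vector fields on $M$ with $G$-invariant sections of $H$. The metric of $M$ is then $g|_H$, and its Lie bracket is $P[X,Y]$. The connection

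$$\nabla^M_XY=P\nabla_XY$$

is metric, and $\nabla^M_XY-\nabla^M_YX=P[X,Y]$. It is therefore the Levi-Civita connection of $M$.

The local flow of $\xi$ consists of isometries commuting with $G$. So it preserves $\mu$, $Z$ and $H$, and it induces local isometries of $M$. Thus $\xi|_Z$, which is orthogonal to the orbits, is an invariant section of $H$ and defines a unit Killing field on $M$. Because the flow preserves $H$, we also have $P[X,\xi]=[X,\xi]$ for every section $X$ of $H$.

### Step 3. The curvature

The complement $H^\perp\subset TN|_Z$ is spanned by the generators $A$ and the normal fields $A'$. By (3), $\nabla_\xi$ acts on them by

$$A\mapsto A'\mapsto -A.$$

So $\nabla_\xi$ preserves the sections of $H^\perp$. Since $\nabla$ is metric, it also preserves the sections of $H$. That is, $P\nabla_\xi=\nabla_\xi P$. For vector fields $X,Y$ on $M$, it follows that

$$
\begin{aligned}
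R^M(X,\xi)Y&=P\nabla_XP\nabla_\xi Y-P\nabla_\xi P\nabla_XY-P\nabla_{P[X,\xi]}Y\\
&=P\big(\nabla_X\nabla_\xi Y-\nabla_\xi\nabla_XY-\nabla_{[X,\xi]}Y\big)\\
&=P\,R(X,\xi)Y\\
&=\langle\xi,Y\rangle X-\langle X,Y\rangle\xi .
\end{aligned}
$$

The last equality uses (1) and the fact that $X$ and $\xi$ lie in $H$. This is identity (1) for $M$. ∎

## 4. Finite stabilizers

The general case follows by the usual construction of orbifold charts. Let $p\in Z$ have stabilizer $\Gamma$, which is finite by Step 2. The slice theorem for compact group actions [Br, Chapter VI, §2] gives a $\Gamma$-invariant submanifold $S\ni p$ of $N$ such that $[k,s]\mapsto ks$ is a diffeomorphism from $G\times_\Gamma S$ onto an open set $U\subset N$.

Thus $\hat U=G\times S\to U$ is a $G$-equivariant covering with group $\Gamma$, and $G$ acts freely on $\hat U$. Pull $g$ and $\xi$ back to $\hat U$. The moment map pulls back as well, and $0$ remains a regular value. Section 3 did not use compactness of $N$, so it makes the reduction of $\hat U$, namely $S\cap Z$, a Sasakian manifold of dimension $2(n-d)+1$.

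The group $\Gamma$ commutes with $G$ on $\hat U$ and preserves the pulled-back structure. It therefore acts on $S\cap Z$ by Sasakian automorphisms, and

$$(S\cap Z)/\Gamma=(U\cap Z)/G$$

is an orbifold chart of $M$ around $[p]$.

Given two such charts, the fibre product $\hat U_1\times_N\hat U_2$ is a Sasakian manifold with a free $G$-action. Its projections to $\hat U_1$ and $\hat U_2$ are equivariant local isomorphisms. Its reduction thus maps to both charts by local Sasakian isomorphisms, and these give the changes of chart. Hence $M$ is a Sasakian orbifold. ∎

## 5. Remarks

These are not needed for the proof.

**1. Orbifold points do occur.** Let $S^1$ act on the round sphere $S^7\subset\mathbb C^4$ with weights $(2,-2,1,1)$. Then

$$\mu=2|z_0|^2-2|z_1|^2+|z_2|^2+|z_3|^2$$

has critical values $2,-2,1$, so $0$ is regular. The point $(1,1,0,0)/\sqrt2\in Z$ has stabilizer $\{\pm1\}$. Near its image, $M$ is modelled on $\mathbb R\times(\mathbb C^2/\pm1)$. The third local homology group there is $H_1(\mathbb{RP}^3)=\mathbb Z/2$, so $M$ is not even a topological manifold.

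**2. Contact and Kähler reduction.** Since $\xi$ is horizontal, the reduced form satisfies $\pi^*\eta^M=\eta|_Z$. It is therefore the reduced contact form of [A, Ge].

The compatibility with cones [GO, Theorem 3.2] also follows. The cone $N\times\mathbb R_+$ has metric $dr^2+r^2g$, Kähler form $\frac12d(r^2\eta)$ and homogeneous moment map $\frac12r^2\mu$. The zero level is $Z\times\mathbb R_+$, with horizontal bundle $H\oplus\mathbb R\partial_r$. The quotient is thus $M\times\mathbb R_+$ with metric $dr^2+r^2g^M$ and form $\frac12d(r^2\eta^M)$, which is the Kähler cone over $M$.

**3. K-contact manifolds.** Until its last equality, the proof uses only the case $Y=\xi$ of (1), namely $R(X,\xi)\xi=X-\langle X,\xi\rangle\xi$. For a unit Killing field, this is the Riemannian form of the K-contact condition. So $R^M(X,\xi)Y=P\,R(X,\xi)Y$ holds whenever $N$ is K-contact, and putting $Y=\xi$ shows that $M$ is K-contact too.

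## References

[A] C. Albert, *Le théorème de réduction de Marsden–Weinstein en géométrie cosymplectique et de contact*, J. Geom. Phys. **6** (1989), 627–649.

[BG] C. P. Boyer and K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

[Br] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[BS] I. Biswas and G. Schumacher, *Symplectic reduction of Sasakian manifolds*, arXiv:1804.03685.

[DO] O. Drăgulete and L. Ornea, *Non-zero contact and Sasakian reduction*, arXiv:math/0407434.

[Ge] H. Geiges, *Constructions of contact manifolds*, Math. Proc. Cambridge Philos. Soc. **121** (1997), 455–464.

[GO] G. Grantcharov and L. Ornea, *Reduction of Sasakian manifolds*, J. Math. Phys. **42** (2001), 3809–3816; arXiv:math/9909127.

[HKLR] N. J. Hitchin, A. Karlhede, U. Lindström and M. Roček, *Hyperkähler metrics and supersymmetry*, Comm. Math. Phys. **108** (1987), 535–589.

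[HMM] C.-Y. Hsiao, X. Ma and G. Marinescu, *Geometric quantization on CR manifolds*, arXiv:1906.05627.

[ON] B. O'Neill, *The fundamental equations of a submersion*, Michigan Math. J. **13** (1966), 459–469.
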